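# Towards Vizing's Bound with Precolored Leaves

Claude

*Autonomous unpublished manuscript*

## Abstract

Vizing's theorem colors the edges of every graph of maximum degree $d$ with $d+1$ colors. Its proof may revise any earlier choice, so it breaks down once some colors are fixed in advance. Csóka, Lippner and Pikhurko [Forum Math. Sigma '16] conjectured that $d+1$ colors still suffice when fewer than $d$ pendant edges are precolored, even if one vertex has degree $d+1$. They proved the bound $d+9\sqrt d$ for large $d$.

Our main result is that $d+3$ colors suffice, for every $d$. This determines the number of additional colors up to an additive constant of two. It does not prove the full conjecture.

We also obtain the conjectured bound $d+1$ whenever the prescribed colors are distinct. For maximum degree $d$, the same bound holds when each color is prescribed at most twice and the resulting pairs form a forest.

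Finally, we derive an Evans-type theorem for arbitrary graphs: every proper precoloring of at most $\Delta/2$ edges, pendant or not, extends to a $(\Delta+3)$-edge coloring.

## 1 Introduction

Coloring a graph from scratch and completing a given partial coloring can require very different numbers of colors. By Vizing's theorem [16], every simple graph of maximum degree $d$ has a proper edge coloring with $d+1$ colors. The proof colors one edge at a time and makes room by swapping two colors along a path. If that path ends in an edge whose color is prescribed, the swap is not allowed.

This obstacle already arises when only *leaves*, that is, edges with an endpoint of degree one, are precolored. Take a star with $d$ edges and attach $d-1$ leaves to each outer vertex. If every outer vertex sees the same $d-1$ prescribed colors, any extension needs $2d-1$ colors. This example precolors about $d^2$ edges. The following conjecture says that fewer than $d$ precolored leaves never do any harm.

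**Conjecture 1** (Csóka, Lippner and Pikhurko [5, Conjecture 1.7]). *Let $G$ be a graph in which every vertex has degree at most $d$, except possibly one vertex of degree $d+1$. Then every proper precoloring of at most $d-1$ leaves extends to a proper edge coloring of $G$ with $d+1$ colors.*

Precolored leaves appear whenever a graph is colored piece by piece, because the edges leaving a piece act as leaves for it. This is how the conjecture arose in [5], in the study of measurable edge colorings. The authors write $f(k)$ for the least $f$ such that $d+f$ colors suffice in this setting for all $d\le k$. In this notation, Conjecture 1 states that $f(k)=1$. They report that it holds for $k\le 3$, the case $k=3$ being due to Udvari, and they prove $f(k)=O(\sqrt k)$.

Grebík and Pikhurko [11] later proved the measurable version of Vizing's theorem by a different route. The finite conjecture, restated in [6], has remained open. To our knowledge, it was not even known whether $f$ is bounded.

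### 1.1 Our contributions

Our main result replaces the square-root term by a constant. Throughout, $[k]=\{1,\dots,k\}$.

**Theorem 2.** *Let $G$ be a graph in which every vertex has degree at most $d$, except possibly one vertex of degree $d+1$. Then every proper precoloring of at most $d$ leaves with colors from $[d+3]$ extends to a proper $(d+3)$-edge coloring of $G$. In particular, $1\le f(k)\le 3$ for all $k$.*

We stress that Theorem 2 uses two more colors than Conjecture 1, which remains open in general. One consequence is that edge colorings can always be continued across a small cut.

**Corollary 3.** *Let $G$ have maximum degree at most $d$, and let $S$ be a vertex set with at most $d$ edges leaving it. Then every proper $(d+3)$-edge coloring of the edges not inside $S$ extends to $G$.*

Next, we reach the conjectured bound in two cases. Call a precoloring *rainbow* if it uses no color twice.

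**Theorem 4.** *Let $G$ be a graph in which every vertex has degree at most $d$, except possibly one vertex of degree $d+1$. Then every rainbow precoloring of at most $d$ leaves with colors from $[d+1]$ extends to a proper $(d+1)$-edge coloring of $G$.*

The number of leaves in Theorem 4 is optimal for $d\ge3$. To see this, attach $d-1$ leaves to one end of an edge and two leaves to the other, and give them $d+1$ distinct colors.

If no color is prescribed more than twice, we define the *link graph* of the precoloring. For each color prescribed twice, it has one edge joining the two vertices to which these leaves are attached. Parallel edges count as a cycle.

**Theorem 5.** *Let $G$ have maximum degree at most $d$. Consider a proper precoloring of at most $d$ leaves with colors from $[d+1]$ that uses no color more than twice. If its link graph is a forest, then it extends to a proper $(d+1)$-edge coloring of $G$.*

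Cutting a precolored edge into two leaves removes the restriction to pendant edges.

**Corollary 6.** *Let $G$ have maximum degree $\Delta$, and let $F$ be a set of at most $\Delta/2$ edges.*

1. *Every proper precoloring of $F$ with colors from $[\Delta+3]$ extends to a proper $(\Delta+3)$-edge coloring of $G$.*
2. *If $F$ is a forest, then every rainbow precoloring of $F$ with colors from $[\Delta+1]$ extends to a proper $(\Delta+1)$-edge coloring of $G$.*

### 1.2 Our technique in a nutshell

Consider what happens when Vizing's argument meets precolored leaves. In its critical step, three vertices each miss one of two colors $\alpha,\beta$, and one swaps a suitable two-colored path starting at one of them. We show that this step can fail only if the paths at *all three* vertices end in precolored leaves. That requires three leaves with colors in $\{\alpha,\beta\}$. For rainbow precolorings there are at most two, and this leads to Theorem 4.

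The difficulty therefore lies in the colors that are prescribed repeatedly. We remove these colors from the problem. For each repeated color $c$ we construct its entire color class, a matching $M_c$ whose precolored edges are exactly the leaves of color $c$. The remaining graph then carries a rainbow precoloring. We can finish with Theorem 4, provided that the matchings have lowered every degree enough.

We start from the color classes of a rainbow extension, so that each $M_c$ already contains one of its leaves. Inserting another leaf into $M_c$ evicts an edge and uncovers one vertex, whose degree in the remaining graph grows by one. If many insertions hit the same vertex, we would need many more colors.

To prevent this, we let every vertex pay for at most one insertion. If the uncovered vertex has already paid, we pass the charge along an alternating path of length two. Each edge at that vertex offers a different recipient. An offer can be spoiled by a precolored leaf or by a recipient that has already paid. Every earlier payment belongs to a leaf that has since left the graph under consideration, so both obstacles can be counted against the same budget of $d$ leaves. The vertex has more edges than there are obstacles.

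One color beyond Vizing's bound covers these payments, and a second is needed for the final application of Theorem 4.

### 1.3 Related work

Table 1 lists the results closest to ours. General background on edge coloring can be found in the book by Stiebitz, Scheide, Toft and Favrholdt [15].

| Reference | Precolored edges | Colors |
|---|---|---|
| [16] | none | $d+1$ |
| [10] | a matching with pairwise distance at least $31$ | $d+1$ |
| [5] | at most $d$ leaves, $d$ large | $d+9\sqrt d$ |
| Theorem 2 | at most $d$ leaves | $d+3$ |
| Theorem 4 | at most $d$ leaves, rainbow | $d+1$ |
| Theorem 5 | at most $d$ leaves, link graph a forest | $d+1$ |

*Table 1: Extension theorems for simple graphs of maximum degree $d$.*

**Precolored matchings.** Marcotte and Seymour [13] studied when a partial edge coloring can be completed. Edwards et al. [6] conjectured that Vizing's bound survives the precoloring of an arbitrary matching. Girão and Kang [10] proved this when the precolored edges are far apart. Cao et al. [3] reduced the required distance to three for multigraphs with parallel edges. Harrelson, McDonald and Puleo [12] treat planar graphs. In contrast to the matching results, we bound the number of precolored edges and allow them to be adjacent.

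**Evans-type theorems.** Evans [8] conjectured that a partial Latin square of order $n$ with fewer than $n$ entries can be completed. This was proved by Smetaniuk [14] and by Andersen and Hilton [1], who also obtained analogues for complete graphs [2]. Corollary 6 is a statement of this kind for arbitrary graphs.

**Fans.** The fans and swaps in Section 3 are due to Vizing [16], and we use the multi-fan form presented in [15]. Our contribution there is to count the leaves that block the swaps. Without precolored edges, the exceptional vertex is covered by Fournier's theorem [9]. Without the exceptional vertex, Theorem 4 can also be derived from the Goldberg–Seymour theorem [4] by identifying the degree-one ends of the precolored leaves. We give an elementary proof in the spirit of [7, 16] that covers both features at once. None of our proofs relies on an external result.

### 1.4 Organization of the paper

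Section 2 fixes notation. Section 3 gives a condition under which one more edge can be colored and uses it to prove Theorem 4. Section 4 constructs the classes of the repeated colors and proves Theorem 2. Section 5 proves Theorem 5 and Corollary 6.

## 2 Preliminaries

All graphs are finite and simple, except that a link graph may have parallel edges. A *precoloring* is a proper coloring $\pi:P\to K$ of a set $P$ of leaves, where $K$ is the palette. Edges outside $P$ are *ordinary*. For a color $c$, we write $n_c=|\pi^{-1}(c)|$.

For each leaf in $P$ we fix an endpoint of degree one, its *tip*, and call the other endpoint its *base*. A tip is never incident to an ordinary edge.

An *extension* of $\pi$ is a proper edge coloring of the whole graph with colors from $K$ that agrees with $\pi$ on $P$. A *partial extension* may leave ordinary edges uncolored. A color is *missing* at a vertex if no edge at that vertex has it.

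**Definition 7** (Chains). Let $\varphi$ be a partial extension and let $\alpha\ne\beta$ be colors. An *$(\alpha,\beta)$-chain* is a connected component of the spanning subgraph formed by the edges colored $\alpha$ or $\beta$. It is *blocked* if it contains a precolored leaf.

Every chain is a path or a cycle. A vertex that misses $\alpha$ or $\beta$ is an end of its chain, and a blocked chain has a tip as one of its ends. Swapping $\alpha$ and $\beta$ on an unblocked chain yields another partial extension. The swap changes missing colors only at the ends of the chain.

**Definition 8** (Fans). Let $\varphi$ be a partial extension in which exactly one edge $xy$ is uncolored. A *fan at $x$* is a sequence $y_1=y,y_2,\dots,y_m$ of distinct neighbors of $x$ with the following two properties:

- Every edge $xy_i$ is ordinary.
- For $i\ge2$, the color of $xy_i$ is missing at some $y_j$ with $j<i$.

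The fan is *maximal* if no vertex can be appended to it.

Every initial segment of a fan is again a fan. Neither $x$ nor any fan vertex is a tip.

## 3 When can we color one more edge?

We first determine how precolored leaves can obstruct Vizing's argument.

**Lemma 9** (It takes three leaves to block a fan). *Suppose that $\pi$ has no extension. Let $\varphi$ be a partial extension in which only $xy$ is uncolored, and let $y_1,\dots,y_m$ be a fan at $x$.*

1. *No color is missing at both $x$ and a fan vertex.*
2. *If $\alpha$ is missing at $x$ and $\beta$ is missing at $y_i$, then the $(\alpha,\beta)$-chain of $y_i$ contains $x$ or is blocked.*
3. *If $\alpha$ is missing at $x$ and $\beta$ is missing at two fan vertices, then $n_\alpha+n_\beta\ge3$.*

*Proof.* (1) Suppose that $\gamma$ is missing at $x$ and at $y_i$. By the definition of a fan, there are indices $1=i_0<\dots<i_r=i$ such that the color of $xy_{i_{s+1}}$ is missing at $y_{i_s}$ for every $s<r$. Give each edge $xy_{i_s}$ with $s<r$ the color of $xy_{i_{s+1}}$, and give $xy_i$ the color $\gamma$. The result is a proper coloring of all edges, and only ordinary edges have changed. This is an extension of $\pi$, a contradiction.

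Part (1) holds for every such partial extension and every fan, so we may also apply it after a swap. It shows that in parts (2) and (3) we have $\alpha\neq\beta$, no fan vertex misses $\alpha$, and $x$ does not miss $\beta$.

(2) Suppose that the chain $Q$ of $y_i$ is unblocked and avoids $x$. Let $j$ be the least index such that $y_j$ is an end of $Q$. Then $y_j$ misses $\beta$. Swap the colors on $Q$. The edges at $x$ and the missing colors of $y_1,\dots,y_{j-1}$ are unchanged, so $y_1,\dots,y_j$ is still a fan. Now $\alpha$ is missing at both $x$ and $y_j$, contradicting (1).

(3) Let $i<j$ be the two least indices such that $y_i$ and $y_j$ miss $\beta$. Let $Q$ be the $(\alpha,\beta)$-chain of $x$, and let $z$ be its end other than $x$.

We claim that $Q$ is blocked. Otherwise, swap its colors. Then $\beta$ becomes missing at $x$, and the only edge at $x$ that changes goes from $\beta$ to $\alpha$. There are two cases.

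- *Case $z\ne y_i$.* Before the swap, the vertices $y_1,\dots,y_{i-1}$ missed neither $\alpha$ nor $\beta$. Hence none of them is $z$, and none of $xy_2,\dots,xy_i$ had color $\beta$. So $y_1,\dots,y_i$ is still a fan, and $y_i$ still misses $\beta$.
- *Case $z=y_i$.* Now $y_i$ misses $\alpha$ instead of $\beta$, and the missing colors of the other fan vertices are unchanged. If some fan edge $xy_h$ had color $\beta$, then $h>i$, and its new color $\alpha$ is missing at $y_i$. So $y_1,\dots,y_j$ is still a fan, and $y_j$ still misses $\beta$.

Both cases contradict (1), which proves the claim.

Thus the ends of $Q$ are $x$ and a tip. In particular, $Q$ contains neither $y_i$ nor $y_j$. By (2), the chains of $y_i$ and $y_j$ are blocked as well. Each of them joins its fan vertex to a tip, so the three chains are distinct. They contain three distinct precolored leaves with colors in $\{\alpha,\beta\}$. ∎

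When no three such leaves exist, only leaves at the center of the fan can obstruct it.

**Lemma 10** (Fan inequality). *Let $|K|=k$ and suppose that $\pi$ has no extension. Let $\varphi$ be a partial extension in which only $xy$ is uncolored. Let $\alpha$ be a color missing at $x$ with $n_\alpha+n_\beta\le2$ for all $\beta\ne\alpha$. Let $b$ be the number of precolored leaves at $x$ whose color $\beta$ satisfies $n_\alpha+n_\beta=2$. Then every maximal fan $y_1,\dots,y_m$ at $x$ satisfies*

$$
b\;\ge\;2+\sum_{i=1}^m\bigl(k-1-\deg(y_i)\bigr).
$$

*Proof.* Let $C$ be the set of colors missing at some fan vertex. By Lemma 9(3), each of them is missing at exactly one fan vertex. Among the fan vertices, only $y_1$ has an uncolored edge. Hence

$$
|C|=1+\sum_{i=1}^m\bigl(k-\deg(y_i)\bigr).
$$

By Lemma 9(1), every $\beta\in C$ appears on an edge at $x$. If that edge is ordinary, then by maximality it is one of $xy_2,\dots,xy_m$.

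Otherwise it is a precolored leaf, and this leaf alone forms the $(\alpha,\beta)$-chain of $x$. By Lemma 9(2), the chain of the fan vertex missing $\beta$ then contains a second precolored leaf. So $n_\alpha+n_\beta=2$, and the leaf at $x$ is counted by $b$.

Therefore $|C|\le m-1+b$, which is the claimed inequality. ∎

To prove Theorem 4, it remains to choose a center with few precolored leaves.

*Proof of Theorem 4.* Set $k=d+1$. We use induction on the number of ordinary edges. If there are none, there is nothing to prove.

Deleting an ordinary edge preserves the hypotheses. So for every ordinary edge $xy$, there is a partial extension in which only $xy$ is uncolored, and some color $\alpha$ is missing at $x$ under it. Suppose that $\pi$ has no extension. Since $\pi$ is rainbow, Lemma 10 applies to every such edge and color.

Write $p(v)$ for the number of precolored leaves at $v$. We distinguish three cases.

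*Case 1: some vertex $y$ has degree $d+1$.* If every ordinary edge at $y$ led to the base of a precolored leaf, then the edges at $y$ would account for $d+1$ distinct precolored leaves. Hence there is an ordinary edge $xy$ with $p(x)=0$. In Lemma 10, the term of $y$ equals $-1$ and all other terms are nonnegative. This gives $p(x)\ge b\ge1$, a contradiction.

*Case 2: all degrees are at most $d$, and some ordinary edge $xy$ has $p(x)\le1$.* Now all terms in Lemma 10 are nonnegative. This gives $p(x)\ge b\ge2$, a contradiction.

*Case 3: every endpoint of an ordinary edge carries at least two precolored leaves.* Let $h$ be the number of such endpoints, and let $xy$ be an ordinary edge. Each of $x$ and $y$ has at most $h-2$ other ordinary edges. So the number of edges adjacent to $xy$ is at most

$$
p(x)+p(y)+2(h-2)\le |P|\le d.
$$

One of the $d+1$ colors is therefore available for $xy$, a contradiction. ∎

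## 4 Extending a precoloring with $d+3$ colors

In this section, $G$ and $\pi:P\to[d+3]$ are as in Theorem 2. Let $c_1,\dots,c_L$ be the colors that $\pi$ uses at least twice, and set

$$
D=d+1-L .
$$

Since $2L\le|P|\le d$, we have $D\ge1$.

### 4.1 High level overview

We build one matching for each repeated color and then color what is left.

> **Algorithm 1: Extending $\pi$ with $d+3$ colors**
>
> **Phase 1: Choose initial matchings (Section 4.2)**
> 1. Temporarily give the leaves in $P$ distinct colors, and extend this precoloring with $d+1$ colors.
> 2. For each $i\in[L]$, let $M_i$ be the class of one leaf in $\pi^{-1}(c_i)$.
>
> **Phase 2: Insert the remaining leaves (Section 4.3)**
>
> 3. For $i=1,\dots,L$, modify $M_i$ so that it contains all of $\pi^{-1}(c_i)$.
>
> **Phase 3: Complete the coloring (Section 4.4)**
>
> 4. Give $M_i$ the color $c_i$.
> 5. Color the remaining edges with the other $d+3-L$ colors.

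We call $G-(M_1\cup\dots\cup M_L)$ the *remainder*. Its maximum degree is at most $D$ after Phase 1 and at most $D+1$ after Phase 2. Phase 3 has $D+2$ colors available.

### 4.2 Phase 1: Choose initial matchings

**Lemma 11.** *There are pairwise disjoint matchings $M_1,\dots,M_L$ such that each $M_i$ contains exactly one leaf of $P$, this leaf has color $c_i$ under $\pi$, and the remainder has maximum degree at most $D$.*

*Proof.* Give the at most $d$ leaves of $P$ distinct colors from an auxiliary palette of size $d+1$. By Theorem 4, this precoloring extends to $G$. For each $i$, choose a leaf in $\pi^{-1}(c_i)$ and let $M_i$ be its color class. These classes are distinct, and each contains exactly one leaf of $P$. The remainder is properly colored with the other $d+1-L=D$ auxiliary colors, so its maximum degree is at most $D$. ∎

### 4.3 Phase 2: Insert the remaining leaves

The next lemma inserts leaves into a matching while keeping a prescribed set $W$ of vertices covered.

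**Lemma 12** (Passing the charge). *Let $J$ be a graph with a set $P_J$ of precolored leaves, and let $Q\subseteq P_J$ be a matching. Let $W$ be a set of vertices, each of degree at least $|P_J|+|W|$ in $J$. Suppose that $M$ is a matching of $J$ that covers $W$ and satisfies $M\cap P_J\subseteq Q$. Then $J$ has a matching $M'$ such that*

1. *$M'$ covers $W$ and $M'\cap P_J=Q$;*
2. *at most $|Q\setminus M|$ vertices are covered by $M$ but not by $M'$.*

*Proof.* We insert the leaves of $Q\setminus M$ one at a time. Each insertion will keep $W$ covered, will add or remove no other leaf of $P_J$, and will uncover at most one vertex. This implies both claims.

Let $M$ denote the current matching, and let $q\in Q\setminus M$ have base $v$. The tip of $q$ is uncovered. If $v$ is uncovered too, we simply add $q$.

Otherwise, let $vu$ be the edge of $M$ at $v$. This edge is ordinary, because $Q$ is a matching and $M\cap P_J\subseteq Q$. Replace $vu$ by $q$. This uncovers only $u$, so we are done unless $u\in W$.

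Assume that $u\in W$. With respect to the new matching, call an edge $ux$ of $J$ *spoiled* if one of the following holds:

- (a) $ux\in P_J$;
- (b) $ux$ is ordinary and $x$ is covered by a leaf of $P_J$;
- (c) $x$ is matched to a vertex of $W$.

An edge of type (a) is a leaf of $P_J$ outside the matching, since $u$ is uncovered. An edge of type (b) leads to the base of a leaf of $P_J$ inside the matching, and distinct edges lead to distinct leaves. So types (a) and (b) together account for at most $|P_J|$ edges. Edges of type (c) correspond to distinct vertices of $W\setminus\{u\}$, so there are at most $|W|-1$ of them.

Since $\deg_J(u)\ge|P_J|+|W|$, some edge $ux$ is not spoiled. If $x$ is uncovered, we add $ux$ to the matching. Otherwise $x$ is covered by an ordinary edge $xw$ with $w\notin W$, and we replace $xw$ by $ux$. In both cases $u$ is covered again. The whole insertion has uncovered at most the single vertex $w$, which lies outside $W$. ∎

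We apply Lemma 12 to one color after another. Define

$$
s_i=\sum_{j\le i}(n_{c_j}-1),\qquad s_0=0 .
$$

This is the number of leaves inserted while processing the first $i$ colors.

**Lemma 13.** *For every $i\in\{0,\dots,L\}$, there are pairwise disjoint matchings $M_1,\dots,M_L$ with the following properties.*

1. *For $j\le i$, we have $M_j\cap P=\pi^{-1}(c_j)$. For $j>i$, the set $M_j\cap P$ consists of a single leaf from $\pi^{-1}(c_j)$.*
2. *The remainder $H_i$ has maximum degree at most $D+1$.*
3. *At most $s_i$ vertices have degree $D+1$ in $H_i$.*

*Proof.* The case $i=0$ is Lemma 11. Let $i\ge1$ and take the matchings for $i-1$. Set

$$
J=H_{i-1}\cup M_i,\qquad P_J=P\cap E(J),\qquad Q=\pi^{-1}(c_i).
$$

The other matchings contain no leaf of $Q$, so $Q\subseteq P_J$. The set $Q$ is a matching because $\pi$ is proper, and $M_i\cap P_J\subseteq Q$ by property 1.

The graph $J$ has maximum degree at most $D+2$. Let $W$ be the set of its vertices of degree exactly $D+2$. Each of them is covered by $M_i$ and has degree $D+1$ in $H_{i-1}$. Hence $|W|\le s_{i-1}$.

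The matchings other than $M_i$ together contain $s_{i-1}+L-1$ leaves of $P$, and these leaves are absent from $J$. Therefore

$$
|P_J|+|W|\;\le\;\bigl(|P|-s_{i-1}-L+1\bigr)+s_{i-1}\;\le\; d+1-L\;=\;D .
$$

Every vertex of $W$ has degree $D+2$ in $J$, so Lemma 12 applies to $M=M_i$. Replace $M_i$ by the resulting matching $M'$. Since $M'\subseteq E(J)$, the matchings remain disjoint, and property 1 holds.

The new remainder is $H_i=J-M'$. As $M'$ covers $W$, its maximum degree is at most $D+1$.

Finally, a vertex has larger degree in $H_i$ than in $H_{i-1}$ only if it was covered by $M_i$ and is not covered by $M'$. There are at most $n_{c_i}-1$ such vertices. Hence at most $s_{i-1}+n_{c_i}-1=s_i$ vertices have degree $D+1$ in $H_i$. ∎

### 4.4 Phase 3: Complete the coloring

**Lemma 14.** *The restriction of $\pi$ to $H_L$ extends to a proper edge coloring of $H_L$ with colors from $K'=[d+3]\setminus\{c_1,\dots,c_L\}$.*

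*Proof.* By Lemma 13, the precolored leaves in $H_L$ are exactly those whose color is used only once by $\pi$. They form a rainbow precoloring with colors from $K'$, and their number is at most $d-2L\le D+1$. The graph $H_L$ has maximum degree at most $D+1$, and $|K'|=d+3-L=D+2$. The claim follows from Theorem 4 with $D+1$ in place of $d$, after renaming the colors. ∎

### 4.5 Proof of Theorem 2

*Proof of Theorem 2.* Take the matchings of Lemma 13 for $i=L$. Give every edge of $M_j$ the color $c_j$, and color $H_L$ as in Lemma 14. The matchings and $H_L$ partition the edges of $G$ and use disjoint sets of colors, so the coloring is proper.

A leaf with a repeated color $c_j$ lies in $M_j$. Every other precolored leaf lies in $H_L$ and keeps its color there. Hence the coloring extends $\pi$, and $f(k)\le3$. The bound $f(k)\ge1$ holds because a vertex of degree $d+1$ is allowed. ∎

*Proof of Corollary 3.* Take $G[S]$, and replace each edge leaving $S$ by a leaf of the same color at its endpoint in $S$. The resulting graph has maximum degree at most $d$ and at most $d$ properly precolored leaves. Apply Theorem 2 and transfer the colors of the edges inside $S$ back to $G$. ∎

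## 5 Extending paired colors with $d+1$ colors

If every color is prescribed at most twice, Lemma 10 still applies, provided that the center of the fan misses a color that is not prescribed at all. We arrange this by restoring the repeated colors one at a time.

*Proof of Theorem 5.* We use induction on the number of colors that $\pi$ uses twice. If there are none, Theorem 4 applies.

Otherwise the link graph is a forest with at least one edge, so it has a vertex $x$ of degree one. Let $q$ be the unique precolored leaf at $x$ whose color $c$ is used twice. Since $|P|\le d$, some color $\alpha\in[d+1]$ is not used by $\pi$. Changing the color of $q$ to $\alpha$ gives a proper precoloring whose link graph is a forest with one edge fewer. By induction, this precoloring has an extension $\psi$.

If $c$ is missing at $x$ under $\psi$, we recolor $q$ with $c$ and are done. Otherwise, let $xy$ be the edge of color $c$ at $x$. It is ordinary, because the other leaf of color $c$ is not incident to $x$. Uncolor $xy$ and recolor $q$ with $c$. This gives a partial extension of $\pi$ in which only $xy$ is uncolored and $\alpha$ is missing at $x$.

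Suppose that $\pi$ has no extension. We have $n_\alpha=0$ and $n_\beta\le2$ for every color $\beta$, so Lemma 10 applies with $k=d+1$. All degrees are at most $d$, so it gives $b\ge2$. But $b$ is the number of precolored leaves at $x$ whose color is used twice, which is one. This contradiction completes the proof. ∎

*Proof of Corollary 6.* Replace each edge $uv\in F$ by two new leaves with bases $u$ and $v$, both carrying the color of $uv$. The resulting graph has maximum degree $\Delta$ and at most $\Delta$ properly precolored leaves. Every extension in this graph yields an extension in $G$.

The first claim now follows from Theorem 2. If the precoloring of $F$ is rainbow, then each of its colors appears on exactly two leaves and the link graph is $F$ itself. The second claim therefore follows from Theorem 5. ∎
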